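\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\HS}{\mathbb H_{\rm SoV}}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bl}{\boldsymbol l}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Ind}{\operatorname{Ind}}

\title{Completeness of the SoV Representation\\ for $\mathrm{SO}(1,d+1)$ Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spin chain derivations of Gustafson integrals and of the Basso--Dixon formula rest on the completeness of Sklyanin's basis. We prove completeness for the chain with conformal symmetry group $\mathrm{SO}(1,d+1)$, for every $d\ge3$, any number $N$ of sites and arbitrary scalar principal series representations. The Baxter operators are shown to be unitarily equivalent to products of $N$ explicit one-particle multipliers. The same holds for the positive graph-building operator of the $d$-dimensional fishnet with real propagator exponents. The proof identifies the separated variables with the parameters of the fundamental series of $\mathrm{GL}(2N,\R)$, or of its double cover when $d$ is odd.
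\end{abstract}

\section{Introduction}

The method of separation of variables (SoV)~\cite{Skl} expands the wave functions of an integrable spin chain in a distinguished basis, which diagonalizes an entry of the monodromy matrix and the associated Baxter operators. For noncompact chains the elements of this basis are Feynman integrals, and their scalar products can often be calculated. Inserting a resolution of the identity into such a scalar product produces an integral identity. In this way the $\mathrm{SL}(2,\R)$ chains lead to the integrals of Gustafson~\cite{DM17,Gus}. Derkachov, Manashov and Valinevich~\cite{DMV} proposed to look for further identities by changing the symmetry group, and obtained complex Gustafson integrals from the $\mathrm{SL}(2,\C)$ chains.

The diagram technique does not supply the resolution of the identity, and in~\cite{DMV} it is assumed. For the Toda chain it follows from harmonic analysis on Lie groups~\cite{Wal}, and a direct proof was given by Kozlowski~\cite{Koz}. It was later proved for the $\mathrm{SL}(2,\R)$ chains in~\cite{DKM}, and for the operators $A_N$ and $B_N$ of the $\mathrm{SL}(2,\C)$ chain by Manashov~\cite{Man}. These two proofs reverse the original argument. They use explicit overlaps between SoV bases together with an independent evaluation of the Gustafson integrals, which in the complex case was found in~\cite{DM20}.

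The group $\mathrm{SL}(2,\C)$ is the conformal group of the plane. Its counterpart in $d$ dimensions, $\mathrm{SO}(1,d+1)$, gives the spin chain that governs the fishnet Feynman graphs~\cite{BD,CDI,Zam}. The SoV eigenfunctions of this chain were constructed for $d=4$ in~\cite{DO}, for two sites in~\cite{BFKZ}, and in general by Derkachov, Ferrando and Olivucci~\cite{DFO}. They describe $N$ particles, each with a rapidity $u_k\in\R$ and a symmetric traceless $\mathrm O(d)$ tensor of rank $l_k$. Orthogonality is established in~\cite{DFO} and completeness is assumed. For general $d$ the overlaps are tensor valued and are not known in closed form, so that the method of~\cite{DKM,Man} is not available.

In this paper we prove completeness for all $d\ge3$ and all $N$. We construct a unitary transform which turns the Baxter operators into products of $N$ ratios of $\Gamma$-functions (Theorem~\ref{th:A}). Thus the joint spectrum consists of the $N$-particle states just described, each taken once, and there are no bound states. We obtain the same result for the translation invariant system (Corollary~\ref{cor:B}). We also treat the fishnet with real exponents $0<\delta<d/2$, which lies outside the principal series (Theorem~\ref{th:real}).

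The proof uses no overlaps. The operators from which the Baxter operator is built generate the Lie algebra $\mathfrak{sp}(2N,\R)$; this is the electrical Lie algebra of Lam and Pylyavskyy~\cite{LP}. We show that separation of variables amounts to restriction in stages along
\[
\mathrm{GL}(2N+1,\R)\supset\mathrm{GL}(2N,\R)\supset\mathrm{Sp}(2N,\R).
\]
The Plancherel theorem for the middle group bounds the multiplicity of the spectrum from above. Scattering states attain this bound, and so they are complete. The use of convergent integrals of matrix elements in this argument follows the treatment of strongly tempered spaces by Sakellaridis and Venkatesh~\cite[Section~6.2]{SV}.

In Section~\ref{s:magnets} we define the model and the SoV transform. Section~\ref{s:products} rewrites the scalar product of the chain in terms of the three groups and decomposes it. The main results are stated and proved in Section~\ref{s:complete}, and Section~\ref{s:summary} is a summary. The facts from harmonic analysis that we use are listed in Appendix~\ref{s:app}.

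\section{$\mathrm{SO}(1,d+1)$ spin magnets}\label{s:magnets}

Throughout the paper $d\ge3$, $n=2N$, and scalar products are linear in the first argument. The Hilbert space of the model is $\HH_N=L_2(\R^d)^{\otimes N}$. With $p_k=-i\partial/\partial x_k$ and $x_0=0$ we define $n$ positive operators
\[
V_{2k-1}=(x_k-x_{k-1})^2,\qquad V_{2k}=p_k^2,\qquad k=1,\dots,N.
\]
Let $\Y_l$ be the space of spherical harmonics of degree $l$ on $S^{d-1}$. The functions $|x|^{-d/2+2i\nu}C(x/|x|)$, with $\nu\in\R$ and $C\in\Y_l$, give the Mellin decomposition of $L_2(\R^d)$. In this decomposition the unitary operator $x^{2ia}$ shifts $\nu$ to $\nu+a$, and
\begin{equation}\label{mellin}
p^{2ia}\,|x|^{-\frac d2+2i\nu}C=\frac{\gamma_l(\nu)}{\gamma_l(\nu-a)}\,|x|^{-\frac d2+2i(\nu-a)}C,\qquad
\gamma_l(\nu)=4^{i\nu}\,\frac{\Gamma\big(\frac d4+\frac l2+i\nu\big)}{\Gamma\big(\frac d4+\frac l2-i\nu\big)}.
\end{equation}
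Hence $x^{2ia}p^{2ia}$ and $p^{2ic}x^{2ic}$ are multipliers and commute with each other. Neighbouring $V_j$ are squares of canonically conjugate vectors, so we get the star-triangle relation in its operator form~\cite{Isa},
\begin{equation}\label{str}
V_j^{ia}\,V_{j+1}^{i(a+c)}\,V_j^{ic}=V_{j+1}^{ic}\,V_j^{i(a+c)}\,V_{j+1}^{ia},\qquad a,c\in\R.
\end{equation}
The operators $V_j$ and $V_k$ commute if $|j-k|>1$.

\subsection{Baxter operators}

The chain depends on real parameters $b_1,\dots,b_n$. The site $k$ carries the scalar principal series representation of dimension $d/2-i(b_{2k-1}-b_{2k})$, and $b_{2k-1}+b_{2k}$ is its inhomogeneity. For real $v$ and $w$ the Baxter operators are the unitary operators
\begin{equation}\label{baxter}
\QQ_b(v,w)=Q_b(w)^{-1}Q_b(v),\qquad Q_b(v)=V_n^{i(v-b_n)}\cdots V_2^{i(v-b_2)}\,V_1^{i(v-b_1)}.
\end{equation}
Note that $\QQ_b(v,w)$ does not depend on $b_n$. For the homogeneous chain, $b=(\alpha,-\alpha,\dots,\alpha,-\alpha)$, this family contains the graph-building operator of the fishnet,
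\begin{equation}\label{graph}
\QQ_b(\alpha,-\alpha)=\prod_{k=1}^N V_{2k-1}^{2i\alpha}\,\prod_{k=1}^N V_{2k}^{2i\alpha}.
\end{equation}
The next lemma is a standard consequence of~\eqref{str}, cf.~\cite{CDI,DFO}. We write $b^{(j)}$ for the sequence $b$ with $b_{j-1}$ and $b_j$ interchanged.

\begin{lemma}\label{l:comm}
For fixed $b$ the operators $\QQ_b(v,w)$ commute. For $2\le j\le n$,
\begin{equation}\label{swap}
V_j^{i(b_{j-1}-b_j)}\,\QQ_b(v,w)=\QQ_{b^{(j)}}(v,w)\,V_j^{i(b_{j-1}-b_j)}.
\end{equation}
\end{lemma}

\begin{proof}
One application of~\eqref{str} gives $Q_{b^{(j)}}(v)V_j^{i(b_{j-1}-b_j)}=V_{j-1}^{i(b_{j-1}-b_j)}Q_b(v)$, which implies~\eqref{swap}. Next let $b'=(b_2,\dots,b_n,0)$ and $X_j(v',v)=V_{j-1}^{i(v'-b_j)}V_j^{i(v-b_j)}$. Then
\[
Q_{b'}(v')Q_b(v)=V_n^{iv'}\,X_n(v',v)\cdots X_2(v',v)\,V_1^{i(v-v')}\,V_1^{i(v'-b_1)}.
\]
By~\eqref{str} we have $X_j(v',v)V_{j-1}^{i(v-v')}=V_j^{i(v-v')}X_j(v,v')$, so this product is symmetric in $v$ and $v'$. Therefore
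\[
\QQ_b(v,w)\QQ_b(v',w')=\big[Q_{b'}(w')Q_b(w)\big]^{-1}\,Q_{b'}(v)Q_b(v')
\]
is symmetric in $v,v'$ and in $w,w'$.
\end{proof}

\subsection{The SoV transform}

The particles are free in the region $|x_1|\ll\dots\ll|x_N|$. Let $\QQ^0(v,w)$ be obtained from~\eqref{baxter} by replacing each $V_{2k-1}$ with $x_k^2$. Consider the plane waves
\begin{equation}\label{plane}
\prod_{k=1}^N|x_k|^{-\frac d2+2i(b_{2k-1}-u_k)}\;C\Big(\frac{x_1}{|x_1|},\dots,\frac{x_N}{|x_N|}\Big),\qquad C\in\Y_{\bl}=\Y_{l_1}\otimes\dots\otimes\Y_{l_N}.
\end{equation}
Expansion in these waves identifies $\HH_N$ with $\bigoplus_{\bl}L_2(\R^N,\Y_{\bl})$. By~\eqref{mellin}, the operator $\QQ^0(v,w)$ becomes multiplication by
\begin{equation}\label{eigen}
q(v,w|\bu,\bl)=\prod_{k=1}^N\frac{\gamma_{l_k}(v-u_k)}{\gamma_{l_k}(w-u_k)}.
\end{equation}

Fix $v_0\ne w_0$, and put $\QQ=\QQ_b(v_0,w_0)$ and $\QQ^0=\QQ^0(v_0,w_0)$. Write $\gamma_l(v_0-u)/\gamma_l(w_0-u)=e^{iE_l(u)}$. The velocity $E_l'(u)$ is a nonconstant real analytic function. Hence, up to a null set, the region
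\[
\mathcal D=\big\{(\bu,\bl):\ E_{l_1}'(u_1)<\dots<E_{l_N}'(u_N)\big\}
\]
contains exactly one ordering of each unordered set of pairs $(u_k,l_k)\in\R\times\mathbb Z_{\ge0}$. We define $\HS$ as the space of square integrable functions on $\mathcal D$ with $\phi(\bu,\bl)\in\Y_{\bl}$, and regard it as a subspace of $\HH_N$ by means of~\eqref{plane}. A smooth function with compact support in $\mathcal D$ will be called a wave packet.

We use the coordinates $s_k=\log x_k^2$ and $x_k/|x_k|$. Sobolev norms refer to the cylinder $\R^N\times(S^{d-1})^N$, after removal of the factor $\prod|x_k|^{-d/2}$. Given a wave packet $\phi$, choose $\theta\in C_c^\infty(\{s_1<\dots<s_N\})$ equal to one near the set of its velocities. Integration by parts in $\bu$ gives
\begin{equation}\label{phase}
\big(1-\theta(\boldsymbol s/t)\big)(\QQ^0)^t\phi=O(t^{-\infty}),\qquad t\to+\infty,
\end{equation}
in every Sobolev norm. The estimate persists if a fixed product of operators $x_k^{2ia}$ and $p_k^{2ia}$ is inserted in front of $(\QQ^0)^t$. Indeed, by~\eqref{mellin} these operators only multiply $\phi$ by a smooth function and the result by a phase linear in $\boldsymbol s$.

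\begin{lemma}\label{l:wave}
The strong limit
\begin{equation}\label{omega}
\Omega=\lim_{t\to+\infty}\QQ^{-t}(\QQ^0)^t\colon\ \HS\to\HH_N
\end{equation}
over integer $t$ exists. It is an isometry, it commutes with $\mathrm O(d)$, and for all real $v,w$
\begin{equation}\label{inter}
\QQ_b(v,w)\,\Omega=\Omega\,q(v,w).
\end{equation}
\end{lemma}

\begin{proof}
We use Cook's method~\cite{RS}. On the support of $\theta(\boldsymbol s/t)$ the difference $V_{2k-1}^{ia}-x_k^{2ia}$ is exponentially small in $t$. Replacing the unitary factors in~\eqref{baxter} one at a time and using~\eqref{phase}, we find that
\[
\big\|\big(\QQ_b(v,w)-\QQ^0(v,w)\big)(\QQ^0)^t\phi\big\|=O(t^{-\infty})
\]
for every wave packet. For $(v,w)=(v_0,w_0)$ this shows that the increments of the sequence~\eqref{omega} are summable. For general $v,w$ it gives~\eqref{inter}, because $\QQ_b(v,w)$ commutes with $\QQ$.
\end{proof}

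We call $\Omega$ the SoV transform. It is normalized by the plane wave asymptotics of the eigenfunctions. Completeness is the statement that $\Omega$ is onto.

\section{Scalar products}\label{s:products}

\subsection{Three groups}

Let $W=W_1\oplus\dots\oplus W_N$ be a real symplectic space, where the plane $W_k$ has a basis $\xi_k,\eta_k$ with $\{\xi_k,\eta_k\}=1$. We assign to $\zeta\in W$ a vector operator $\hat\zeta$, linear in $\zeta$, by $\hat\xi_k=x_k$ and $\hat\eta_k=p_k$. Then $V_j=\hat\zeta_j^{\,2}$ for
\[
\zeta_{2k-1}=\xi_k-\xi_{k-1},\qquad \zeta_{2k}=\eta_k\qquad(\xi_0=0).
\]
The metaplectic double cover $H$ of $\mathrm{Sp}(W)$ acts on $\HH_N$ by the oscillator representation $\omega$, with $\omega(h)\hat\zeta\omega(h)^{-1}=\widehat{h\zeta}$. This action preserves the Schwartz space $\mathcal S$. The nontrivial element $\epsilon$ of the kernel $\mathbb Z_2$ of the covering acts as $(-1)^d$. The transvections $\tau_j(r)\zeta=\zeta+r\{\zeta_j,\zeta\}\zeta_j$, lifted to one-parameter subgroups of $H$, act as
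\begin{equation}\label{transv}
\omega(\tau_j(r))=e^{-irV_j/2}.
\end{equation}

We now add one dimension. Put $\widehat W=W\oplus\R e_*$, let $\mathrm{GL}(W)$ fix $e_*$, and set $\{e_*,\cdot\}=0$. Let $\widehat G$ be the connected double cover of $\mathrm{GL}^+(\widehat W)$ and let $G$ be the preimage of $\mathrm{GL}^+(W)$. The preimage of $\mathrm{Sp}(W)$ is $H$, so that $\widehat G\supset G\supset H$. Define a basis of $\widehat W$ by
\[
e_0=e_*-\eta_1-\dots-\eta_N,\qquad e_j=e_{j-1}+\zeta_j,\quad j=1,\dots,n.
\]
One checks that $\{\zeta_j,e_i\}$ equals $-1$ for $i=j-1,j$ and vanishes otherwise. Thus $\tau_j(r)$ belongs to the group $\mathrm{SL}(2,\R)$ acting on $e_{j-1},e_j$, and for $r\ne0$ it is not upper triangular.

Let $B\subset\widehat G$ be the connected lift of the group of upper triangular matrices with positive diagonal. Let $M\subset\widehat G$ be the preimage of the group of diagonal matrices with entries $\pm1$. The space $\widehat G/\mathbb Z_2B$ covers the flag manifold of $\widehat W$ with
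\[
m=|M/\mathbb Z_2|=2^n
\]
sheets. The flag fixed by $B$ is also the flag of the ordered basis $e_0,\xi_1,\eta_1,\dots,\xi_N,\eta_N$. Therefore an element $g\in\mathrm{GL}(W)$ fixes this flag if and only if
\begin{equation}\label{stab}
g\text{ is upper triangular in the basis }\xi_1,\eta_1,\dots,\xi_N,\eta_N\text{ and fixes }\eta_1+\dots+\eta_N.
\end{equation}
Finally, let $P\subset G$ be the preimage of the group of block lower triangular matrices with diagonal blocks in $\mathrm{GL}^+(W_k)$. Let $S\simeq\R_+^N$ be the subgroup which rescales the $\xi_k$ and fixes the $\eta_k$.

\begin{lemma}\label{l:orbits}
Each of the groups $H$ and $P$ has exactly $m$ open orbits in $\widehat G/\mathbb Z_2B$. They pass through the points of $M/\mathbb Z_2$, and their union has full measure. The stabilizers of these points are $\mathbb Z_2$ for $H$ and $\mathbb Z_2S$ for $P$.
\end{lemma}

\begin{proof}
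A block diagonal matrix satisfying~\eqref{stab} fixes every $\eta_k$ and rescales every $\xi_k$. Hence the stabilizer of the flag in the group of all block lower triangular matrices is a split torus of rank $N$. An upper triangular symplectic matrix is block diagonal, since it preserves $W_1\oplus\dots\oplus W_k$ together with its orthogonal complement. Hence the stabilizer in $\mathrm{Sp}(W)$ is trivial.

Both statements also hold over $\C$. In both cases the orbit has dimension $N(2N+1)$, which is the dimension of the flag manifold, so it is Zariski open. By Hilbert's Theorem~90 its real points form a single real orbit. The torus meets every connected component of the block triangular group, so $P$ is already transitive on its orbit. The stabilizers $\mathbb Z_2$ and $\mathbb Z_2S$ lie in $\mathbb Z_2B$, which is normalized by $M$. Therefore each orbit lifts to $m$ different orbits.
\end{proof}

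\subsection{The spin chain and the principal series}

Add one more real parameter $b_0$. For $\beta\in B$ with diagonal entries $\beta_0,\dots,\beta_n$ put
\[
\chi_b(\beta)=\prod_{j=0}^n\beta_j^{\,N-j-ib_j}.
\]
Let $I_b$ be the unitary representation of $\widehat G$ by left translations on functions satisfying
\[
f(y\epsilon)=(-1)^df(y),\qquad f(y\beta)=\chi_b(\beta)^{-1}f(y).
\]
It is a finite sum of principal series representations. For fixed $y$, the function $\mu\mapsto f(y\mu)$ on $M$ belongs to a space of dimension $m$, and we denote it by $\mathbf f(y)\in\C^m$. By Lemma~\ref{l:orbits}, with a suitable Haar measure,
\begin{equation}\label{norm}
\|f\|^2=\int_H|\mathbf f(h)|^2\,dh.
\end{equation}
We call $f$ bounded if it is bounded on the maximal compact subgroup. We call it a test function if $\mathbf f|_H$ is smooth with compact support and $f$ vanishes outside $HMB$.

For vectors $\Psi,\Psi'$ in a unitary representation of a Lie group $R$ we write
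\[
[\Psi,\Psi']_R=\int_R(r\Psi,\Psi')\,dr,
\]
where $dr$ is the geometric mean of the left and right Haar measures. For a test function $f$ and $\psi\in\mathcal S$ we define
\[
J(f\otimes\psi)=\int_H\omega(h)^{-1}\psi\otimes\mathbf f(h)\,dh\ \in\ \HH_N\otimes\C^m.
\]

\begin{lemma}\label{l:J}
The map $J$ has dense range and extends to all smooth $f\in I_b$, with
\begin{equation}\label{Jiso}
\big(J(f\otimes\psi),J(f'\otimes\psi')\big)=[f\otimes\psi,f'\otimes\psi']_H.
\end{equation}
If smooth functions $f_k$ are uniformly bounded and tend to a smooth function $f$ almost everywhere, then $J(f_k\otimes\psi)\to J(f\otimes\psi)$.
\end{lemma}

\begin{proof}
For test functions, \eqref{Jiso} follows from~\eqref{norm} by a change of variables. An approximate identity on $H$ shows that the range is dense. By~\eqref{xixi}, \eqref{conv} and~\eqref{major}, the right-hand side of~\eqref{Jiso} converges absolutely for bounded $f,f'$. By dominated convergence it is continuous under bounded convergence almost everywhere. Every smooth $f$ is such a limit of test functions.
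\end{proof}

Under $J$, the intertwining operators of the principal series become the factors of the Baxter operator.

\begin{lemma}\label{l:intertw}
For $j=1,\dots,n$ there are a unitary $\widehat G$-map $A_j\colon I_b\to I_{b^{(j)}}$ and a unitary $m\times m$ matrix $U_j$ such that, for test functions $f$,
\[
J(A_jf\otimes\psi)=\big(V_j^{i(b_{j-1}-b_j)}\otimes U_j\big)J(f\otimes\psi).
\]
\end{lemma}

\begin{proof}
Let $a=b_{j-1}-b_j$. We may assume $a\ne0$. The preimage of the group $\mathrm{SL}(2,\R)$ acting on $e_{j-1},e_j$ is a copy of $\mathrm{Mp}(2,\R)$, and it is normalized by $M$. Induce in stages through the group generated by this copy and $B$. The rank one intertwiner of Appendix~\ref{s:app} then gives a unitary map $A_j$.

For each $\mu\in M$ the unipotent subgroup $\mu^{-1}\tau_j(\R)\mu$ is not upper triangular. Hence $A_j$ acts on the function $r\mapsto\mathbf f(h\tau_j(r))$ as a homogeneous Fourier multiplier. That is, for $f'=A_jf$,
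\[
\mathbf f'(h)=\int K(r)\,\mathbf f(h\tau_j(r))\,dr,\qquad \int K(r)e^{-ir\rho}\,dr=|2\rho|^{ia}\,U_{\operatorname{sgn}\rho}.
\]
Here $U_\pm$ are unitary matrices, and the distribution $K$ is $O(|r|^{-1})$ away from the origin.

Replace $K(r)$ by $K_t(r)=K(r)\theta(r/t)$, where $t\ge1$ and $\theta\in C_c^\infty(\R)$ equals one on $[-1,1]$. The result is a test function $f_t$, and by~\eqref{transv}
\[
J(f_t\otimes\psi)=\Big(\int e^{-irV_j/2}\otimes K_t(r)\,dr\Big)J(f\otimes\psi).
\]
The Fourier transforms of the $K_t$ are uniformly bounded and converge for $\rho\ne0$. Since $V_j$ is positive and has no kernel, the operator in brackets tends strongly to $V_j^{ia}\otimes U_+$.

On $H$ the difference $\mathbf f_t-\mathbf f'$ is supported at the points $h_0\tau_j(r)$ with $h_0$ in a fixed compact set. There it is $O((1+|r|)^{-1})$ uniformly in $t$. This is the size at these points of a function in $I_b$ which has modulus one on the maximal compact subgroup. Thus $f_t\to f'$ boundedly almost everywhere, and Lemma~\ref{l:J} gives the claim with $U_j=U_+$.
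\end{proof}

Next we transport the Casimir operators of $G$. Let $z$ belong to the centre of $U(\mathfrak g)$, where $\mathfrak g=\mathfrak{gl}(W)$. The Harish-Chandra isomorphism identifies $z$ with a symmetric polynomial in $n$ variables. We denote by $z(\bu,\bl)$ its value at the point with coordinates
\begin{equation}\label{infchar}
\lambda_k^\pm=iu_k\pm\tfrac12\big(l_k+\tfrac d2-1\big),\qquad k=1,\dots,N,
\end{equation}
and by $\check z$ the image of $z$ under the antipode.

\begin{lemma}\label{l:casimir}
There is a differential operator $\mathcal A_z$ with polynomial coefficients such that
\[
J\big(I_b(\check z)f\otimes\psi\big)=(\mathcal A_z\otimes1)J(f\otimes\psi)
\]
for test functions $f$. It has the form $\mathcal A_z=\mathcal A_z^0+\mathcal A_z'$, where the differential operator $\mathcal A_z^0$ multiplies the plane wave~\eqref{plane} by $z(\bu,\bl)$. On the cylinder, the coefficients of $\mathcal A_z'$ tend to zero uniformly as $\max_k|x_k|/|x_{k+1}|\to0$.
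\end{lemma}

\begin{proof}
Let $\mathfrak b'$ be the Lie algebra of the group~\eqref{stab}. It has dimension $n(n-1)/2$ and meets $\mathfrak h$ trivially, so $\mathfrak g=\mathfrak h\oplus\mathfrak b'$. By the Poincar\'e--Birkhoff--Witt theorem there is a unique $z_{\mathfrak h}\in U(\mathfrak h)$ with
\begin{equation}\label{radial}
z-z_{\mathfrak h}\in\sum_{Y\in\mathfrak b'}U(\mathfrak g)\big(Y+d\chi_b(Y)\big).
\end{equation}
For every smooth $F\in I_b$ and $Y\in\mathfrak b'$, the function $I_b(Y)F-d\chi_b(Y)F$ vanishes on $M$. Also $z$ commutes with $H$. Hence
\[
\big(I_b(\check z)f\big)(h\mu)=\big(I_b(\check z_{\mathfrak h})I_b(h^{-1})f\big)(\mu).
\]
Integration by parts on $H$ gives the first assertion, with $\mathcal A_z=\omega(z_{\mathfrak h})$.

The substitution $x_k\to\varrho_kx_k$ is conjugation by the element $\xi_k\mapsto\varrho_k\xi_k$, $\eta_k\mapsto\eta_k/\varrho_k$ of $H$. It leaves $z$ unchanged. In~\eqref{radial} it replaces $\mathfrak b'$ by the algebra $\mathfrak b'_\varrho$ of upper triangular matrices which annihilate $\sum\eta_k/\varrho_k$, while $d\chi_b$ remains the same function of the diagonal entries.

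Let $\mathfrak u$ be the algebra of strictly block upper triangular matrices and $\mathfrak s$ the Lie algebra of $S$. Then $\mathfrak b'_\varrho$ consists of the matrices $Y-Y'$, where $Y\in\mathfrak s+\mathfrak u$ and
\[
Y'\xi_j=0,\qquad Y'\eta_j=\sum_{k>j}\frac{\varrho_j}{\varrho_k}\operatorname{pr}_{W_j}(Y\eta_k).
\]
Thus $\mathfrak b'_\varrho\to\mathfrak s+\mathfrak u$ when all ratios $\varrho_k/\varrho_{k+1}$ tend to zero. The limit is again complementary to $\mathfrak h$. Therefore the conjugated element $z_{\mathfrak h}$ converges, in a finite-dimensional subspace of $U(\mathfrak h)$, to the element $z_{\mathfrak h}^0$ defined by~\eqref{radial} with $\mathfrak s+\mathfrak u$ in place of $\mathfrak b'$. Put $\mathcal A_z^0=\omega(z_{\mathfrak h}^0)$. This operator is invariant under the rescalings, and taking $\varrho_k=|x_k|$ gives the statement about $\mathcal A_z'$.

It remains to calculate $\mathcal A_z^0$. Modulo $U(\mathfrak g)\mathfrak u$, the element $z$ is a polynomial in the Casimir elements of the algebras $\mathfrak{sl}(W_k)$ and in the unit matrices $1_k$ of the blocks. This polynomial is the value of $z$ at the point with coordinates
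\[
\tfrac12\,1_k+(N-2k+1)\pm\tfrac12\varkappa_k,
\]
where $\pm\frac12\varkappa_k$ is the infinitesimal character of $\mathfrak{sl}(W_k)$. On the plane wave we have $\varkappa_k=l_k+d/2-1$ by~\eqref{howe}. Write $\frac121_k=Y_k-\frac12H_k$, where $Y_k=\operatorname{diag}(1,0)\in\mathfrak s$ and $H_k=\operatorname{diag}(1,-1)$. In~\eqref{radial} the element $Y_k$ is replaced by
\[
-d\chi_b(Y_k)=ib_{2k-1}-(N-2k+1).
\]
The operator $\omega(H_k)=x_k\cdot\partial_k+d/2$ has the eigenvalue $2i(b_{2k-1}-u_k)$ on~\eqref{plane}. Adding these contributions we obtain~\eqref{infchar}.
\end{proof}

\subsection{Decomposition of the scalar product}

We now expand~\eqref{Jiso} over the representations $\pi$ which occur in the Plancherel formula for $G$. Let $L\subset H$ be the preimage of $\prod_k\mathrm{SL}(W_k)$. By~\eqref{howe},
\begin{equation}\label{omegaL}
\omega|_L=\bigoplus_{\bl}\sigma_{\bl}\otimes\Y_{\bl},\qquad \sigma_{\bl}=D_{l_1+d/2}\otimes\dots\otimes D_{l_N+d/2}.
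\end{equation}
All $\sigma_{\bl}$ are square integrable, because $d\ge3$. Let $\pi_{\bu,\bl}$ be the representation of $G$ unitarily induced from $P$ by $\sigma_{\bl}\otimes\prod_k\det_k^{iu_k}$, where $\det_k$ is the determinant of the $k$th block. It has the infinitesimal character~\eqref{infchar}, and its equivalence class depends only on the unordered set of pairs $(u_k,l_k)$. Vectors in $\pi$ will always be finite under the maximal compact subgroup, and $\bar\pi$ denotes the conjugate representation.

\begin{lemma}\label{l:rankH}
The form $[\cdot,\cdot]_H$ on $\bar\pi\otimes\mathcal S$ vanishes unless $\pi\simeq\pi_{\bu,\bl}$ for some $(\bu,\bl)$. In that case it is nonnegative and has rank at most $\dim\Y_{\bl}$.
\end{lemma}

\begin{proof}
By~\eqref{conv} and~\eqref{major} the unfolding formula~\eqref{unfold} applies. The representation $\pi$ is induced from a parabolic subgroup with blocks of size one or two.

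Suppose that there is a block of size one. Then $\pi$ is induced from a tempered representation of the Levi factor of the stabilizer $P_1$ of the line $\R\xi_1$. The group $H$ is transitive on lines, so~\eqref{unfold} reduces the form to integrals over $H\cap P_1$. This group contains the normal subgroup $\tau_1(\R)$. The latter lies in the unipotent radical of $P_1$, and so it acts trivially in the inducing representation. Integrating over it first, we meet
\[
\int_\R\big(e^{-irx_1^2/2}\psi,\psi'\big)\,dr,\qquad\psi,\psi'\in\mathcal S.
\]
The integrand is $O(|r|^{-d/2})$. It is the Fourier transform of a continuous function of $\rho=x_1^2/2$ which is $O(\rho^{d/2-1})$ at the origin. Hence the integral is zero.

Suppose now that all blocks have size two. Then $\pi$ is induced from $P$ by a discrete series representation $\sigma$ of $L$ times a unitary character. A point of $G/P$ is a flag in $W$ with oriented two-dimensional quotients. Almost every such flag consists of symplectic subspaces, and then it determines a decomposition of $W$ into orthogonal planes. The open $H$-orbits are distinguished by comparing the given orientations of these planes with the symplectic ones. They are represented by the block diagonal matrices $\varsigma$ with an even number of blocks $\operatorname{diag}(1,-1)$ and unit matrices elsewhere. Each stabilizer is $L$, and it acts through the conjugate representation $\sigma^\varsigma$.

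Conjugation by $\operatorname{diag}(1,-1)$ interchanges $D_\kappa$ and $\bar D_\kappa$. Therefore at most one of the $\sigma^\varsigma$ occurs in~\eqref{omegaL}, and if $\sigma^\varsigma\simeq\sigma_{\bl}$ then $\pi\simeq\pi_{\bu,\bl}$ for some $\bu$. The formal degrees of the $\sigma_{\bl}$ are bounded below, so the expansion of a matrix element of $\omega$ according to~\eqref{omegaL} converges in $L_2(L)$. By the Schur orthogonality relations, the form $[\cdot,\cdot]_L$ on $\bar\sigma^\varsigma\otimes\omega$ vanishes if $\sigma^\varsigma$ does not occur. If $\sigma^\varsigma\simeq\sigma_{\bl}$, it is the pull-back of the scalar product of $\Y_{\bl}$, up to a positive factor. The lemma now follows from~\eqref{unfold}.
\end{proof}

\begin{lemma}\label{l:rankG}
The form $[\cdot,\cdot]_G$ on the tensor product of the smooth vectors of $I_b$ with $\pi_{\bu,\bl}$ is nonnegative and has rank at most $m$.
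\end{lemma}

\begin{proof}
The tensor product is realized in sections over $\widehat G/\mathbb Z_2B\times G/P$. By Lemma~\ref{l:orbits}, the group $G$ has $m$ open orbits there, each with stabilizer $\mathbb Z_2S$. Formula~\eqref{unfold} applies by~\eqref{xixi} and~\eqref{major}. On each orbit the form $[\cdot,\cdot]_{\mathbb Z_2S}$ is a product of $N$ Fourier transforms of matrix elements of discrete series representations along the diagonal subgroup. Each factor is nonnegative and has rank at most one, see Appendix~\ref{s:app}.
\end{proof}

The results of this section combine as follows.

\begin{proposition}\label{p:main}
There exist an isometry
\[
\iota\colon\ \HH_N\otimes\C^m\to\int_{\mathcal D}^{\oplus}\mathcal K_{\bu,\bl}\,d\bu,\qquad \dim\mathcal K_{\bu,\bl}\le m\dim\Y_{\bl},
\]
and a unitary $m\times m$ matrix $U$ with the following property. For every central $z$, the closed subspace
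\[
\mathcal G_z=\big\{(\Psi,\Psi'):\ \iota\Psi'=z(\bu,\bl)\,\iota\Psi\big\}
\]
contains $(\psi\otimes c,\mathcal A_z\psi\otimes c)$ for all $\psi\in\mathcal S$ and $c\in\C^m$, and it is invariant under $(\QQ\otimes U)^{\pm1}$.
\end{proposition}

\begin{proof}
For smooth $f,f'$ the function $(I_b(g)f,f')$ belongs to the Harish-Chandra Schwartz space of $G$, by~\eqref{xixi} and~\eqref{major}. Insert its expansion~\eqref{planch} into~\eqref{Jiso}. By~\eqref{conv} the order of integration may be changed, and we get
\begin{equation}\label{decomp}
\big(J(f\otimes\psi),J(f'\otimes\psi')\big)=\int\sum_{F,F'}[f\otimes F,f'\otimes F']_G\,[\bar F\otimes\psi,\bar F'\otimes\psi']_H\,d\pi.
\end{equation}
Denote the integrand by $\mathcal E_\pi(f\otimes\psi,f'\otimes\psi')$.

If $F$ and $F'$ are restricted to the same finite set, the sum is the pull-back of the tensor product of the two forms under the map
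\[
f\otimes\psi\mapsto\sum_F(f\otimes F)\otimes(\bar F\otimes\psi).
\]
Nonnegativity and bounds on the rank survive pointwise limits. By Lemmas~\ref{l:rankH} and~\ref{l:rankG}, the form $\mathcal E_\pi$ therefore vanishes unless $\pi\simeq\pi_{\bu,\bl}$, and then it is nonnegative of rank at most $m\dim\Y_{\bl}$. Let $\mathcal K_{\bu,\bl}$ be the quotient by its null space. The Plancherel measure is absolutely continuous in $\bu$, and we absorb its density into the norm. Then~\eqref{decomp} defines the isometry $\iota$.

Integration by parts on $G$ shows that replacing $f$ by $I_b(\check z)f$ multiplies $\mathcal E_\pi$ by $z(\bu,\bl)$. By Lemma~\ref{l:casimir}, the space $\mathcal G_z$ contains $(\Psi,(\mathcal A_z\otimes1)\Psi)$ whenever $\Psi=J(f\otimes\psi)$ with $f$ a test function. Let $f$ run through an approximate identity. Since $\mathcal G_z$ is closed, we obtain the first assertion.

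For the second assertion consider the density
\[
\mathcal E^b(\Psi,\Psi')=\big(\iota\Psi(\bu,\bl),\iota\Psi'(\bu,\bl)\big)\in L_1(\mathcal D).
\]
It is continuous in $\Psi,\Psi'$. By~\eqref{decomp}, on the range of $J$ it depends on $f,f'$ only through the function $(I_b(g)f,f')$ on $G$. This has two consequences.

First, $A_j$ preserves matrix elements. By Lemma~\ref{l:intertw}, the operator $V_j^{i(b_{j-1}-b_j)}\otimes U_j$ therefore carries $\mathcal E^b$ to $\mathcal E^{b^{(j)}}$.

Second, $\mathcal E^b$ does not depend on $b_0$ and $b_n$. To see this, consider the $e_*$-component of $ye_0$ in $W\oplus\R e_*$, and the $e_n$-coordinate of $y^{-1}e_*$. These functions of $y\in\widehat G$ are left $G$-invariant. Under $y\to y\beta$ they are multiplied by $\beta_0$ and $\beta_n^{-1}$, respectively. They have modulus one on $HM$, because $e_*=\sum_j(-1)^je_j$. Multiplication of a test function by imaginary powers of their moduli changes $b_0$ and $b_n$. It changes neither $J$ nor the matrix elements on $G$.

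Now take $b_0=v_0$. Move this parameter to the last place by $n$ transpositions, replace it by $w_0$, move it back, and replace it by $v_0$. By~\eqref{baxter} the resulting operator has the form $\QQ\otimes U$, and it preserves $\mathcal E^b$. The condition which defines $\mathcal G_z$ is the vanishing of $\|\iota\Psi'-z\,\iota\Psi\|^2$ in almost every fibre, and this quantity is expressed through $\mathcal E^b$. Hence $\mathcal G_z$ is invariant.
\end{proof}

\section{Completeness}\label{s:complete}

\subsection{The $A$-system}

By analogy with the case $d=2$~\cite{DMV}, we call the joint eigenbasis of the operators~\eqref{baxter} the $A$-system.

\begin{theorem}\label{th:A}
Let $d\ge3$, $N\ge1$ and $b_1,\dots,b_{2N}\in\R$. The SoV transform $\Omega\colon\HS\to L_2(\R^d)^{\otimes N}$ is unitary and commutes with $\mathrm O(d)$. For all real $v,w$,
\[
\Omega^{-1}\QQ_b(v,w)\,\Omega=\prod_{k=1}^N4^{i(v-w)}\,
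\frac{\Gamma\big(\frac d4+\frac{l_k}2+i(v-u_k)\big)\,\Gamma\big(\frac d4+\frac{l_k}2-i(w-u_k)\big)}
{\Gamma\big(\frac d4+\frac{l_k}2-i(v-u_k)\big)\,\Gamma\big(\frac d4+\frac{l_k}2+i(w-u_k)\big)}.
\]
Thus the joint spectrum is absolutely continuous and is labelled by unordered sets of $N$ pairs $(u_k,l_k)\in\R\times\mathbb Z_{\ge0}$. The multiplicity space is $\Y_{l_1}\otimes\dots\otimes\Y_{l_N}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:wave} it remains to prove that $\Omega$ is onto. Let $\phi$ be a wave packet and $\phi'=z(\bu,\bl)\phi$. The functions
\[
\psi_t=\theta(\boldsymbol s/t)\,(\QQ^0)^t\phi
\]
are smooth and have compact support, and their Sobolev norms are bounded in $t$. By~\eqref{phase} and Lemma~\ref{l:casimir},
\[
\|\psi_t-(\QQ^0)^t\phi\|\to0,\qquad\|\mathcal A_z\psi_t-(\QQ^0)^t\phi'\|\to0.
\]
The pair $(\psi_t\otimes U^tc,\ \mathcal A_z\psi_t\otimes U^tc)$ belongs to $\mathcal G_z$. Apply $(\QQ\otimes U)^{-t}$ to it and let $t\to\infty$. By Proposition~\ref{p:main} we get $(\Omega\phi\otimes c,\Omega\phi'\otimes c)\in\mathcal G_z$. In other words, on wave packets the isometry
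\[
\Theta=\iota\circ(\Omega\otimes1)\colon\ \int_{\mathcal D}^\oplus\Y_{\bl}\otimes\C^m\,d\bu\ \to\ \int_{\mathcal D}^\oplus\mathcal K_{\bu,\bl}\,d\bu
\]
commutes with multiplication by every $z(\bu,\bl)$.

The elementary symmetric functions of the numbers $-i\lambda_k^\pm$ are real. They separate the points of $\mathcal D$, because $l_k+d/2-1>0$. The joint spectral measures of these functions for the vectors $\phi\otimes c$ and $\Theta(\phi\otimes c)$ have the same moments. The first measure has compact support, so the two coincide. By polynomial approximation, $\Theta$ commutes with all bounded continuous functions of these symmetric functions. It then commutes with all bounded measurable functions on $\mathcal D$.

Hence $\Theta$ is a direct integral of isometries $\Y_{\bl}\otimes\C^m\to\mathcal K_{\bu,\bl}$. Since $\dim\mathcal K_{\bu,\bl}\le m\dim\Y_{\bl}<\infty$, almost all of them are onto. Thus $\Theta$ is onto. As $\iota$ is injective, $\Omega$ is onto as well.
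\end{proof}

The conclusion does not depend on how the eigenfunctions are constructed.

\begin{corollary}\label{cor:any}
Every isometry $\Omega'\colon\HS\to\HH_N$ which satisfies~\eqref{inter} for one value of $w$ and all real $v$ is unitary.
\end{corollary}

\begin{proof}
The poles of~\eqref{eigen} in $v$ determine the pairs $(u_k,l_k)$, so the functions $q(v,w)$ separate the points of $\mathcal D$. The isometry $\Omega^{-1}\Omega'$ commutes with them. It is therefore a direct integral of isometries of the finite-dimensional spaces $\Y_{\bl}$.
\end{proof}

In~\cite{DFO}, joint eigenfunctions of the homogeneous chain, labelled by $(\bu,\bl)$ and $C\in\Y_{\bl}$, are built from layer operators. They are shown there to be orthogonal, with the Sklyanin measure
\begin{equation}\label{measure}
\boldsymbol\mu(\bu,\bl)=\prod_{j<k}\Big[(u_j-u_k)^2+\frac{(l_j-l_k)^2}4\Big]\Big[(u_j-u_k)^2+\frac{(l_j+l_k+d-2)^2}4\Big].
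\end{equation}
This orthogonality relation says that integration against the normalized eigenfunctions is an isometry of the kind considered in Corollary~\ref{cor:any}. It therefore implies the completeness relation assumed in~\cite{DFO}. We do not rederive the orthogonality relation, and none of our proofs uses it.

The group $G$ also accounts for the form of~\eqref{measure}. The Plancherel density of $\pi_{\bu,\bl}$ is proportional to the modulus of the Vandermonde determinant of the numbers~\eqref{infchar}, which equals $\boldsymbol\mu(\bu,\bl)\prod_k(l_k+d/2-1)$.

\subsection{The $B$-system}

The translation invariant system is obtained by dropping $V_1$. We put
\[
\QQ^B(v,w)=Q^B(w)^{-1}Q^B(v),\qquad Q^B(v)=V_n^{i(v-b_n)}\cdots V_2^{i(v-b_2)}.
\]
These operators commute with the total momentum $p=p_1+\dots+p_N$.

\begin{corollary}\label{cor:B}
Let $\HS^{N-1}$ be the SoV space of the chain with $N-1$ sites. There is a unitary map of $\HH_N$ onto $L_2(\R^d,dp)\otimes\HS^{N-1}$ which diagonalizes the total momentum and turns $\QQ^B(v,w)$ into multiplication by
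\[
p^{2i(v-w)}\prod_{k=1}^{N-1}\frac{\gamma_{l_k}(v-u_k)}{\gamma_{l_k}(w-u_k)}.
\]
\end{corollary}

\begin{proof}
Fix $p\ne0$ and use the coordinates $y_k=p_1+\dots+p_k$, so that $y_0=0$ and $y_N=p$. Then $V_{2k}=(y_k-y_{k-1})^2$ and $V_{2k+1}=-\Delta_{y_k}$. With $\Lambda_k=(y_k-p)^2$ we have
\[
Q^B(v)=\Lambda_{N-1}^{i(v-b_n)}Q'(v),
\]
where $Q'(v)$ is the operator~\eqref{baxter} for $N-1$ sites with parameters $b_2,\dots,b_{n-1}$.

Let $T$ act on each of the variables $y_1,\dots,y_{N-1}$ by the unitary inversion
\[
(Tf)(y)=|y-p|^{-d}f\Big(\frac{y-p}{(y-p)^2}+\frac p{p^2}\Big).
\]
Then, for $1\le k\le N-1$,
\begin{equation}\label{inv}
T\,(y_k-y_{k-1})^2\,T^{-1}=\frac{(y_k-y_{k-1})^2}{\Lambda_k\Lambda_{k-1}},\qquad
T(-\Delta_{y_k})^{ia}T^{-1}=\Lambda_k^{ia}(-\Delta_{y_k})^{ia}\Lambda_k^{ia}.
\end{equation}
The second relation follows from~\eqref{mellin}, since an inversion changes the sign of $\nu$.

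In $TQ'(v)T^{-1}$ the parameter $v$ cancels from the powers of $\Lambda_k$, except for $\Lambda_0^{-iv}$ and the leftmost factor $\Lambda_{N-1}^{iv}$. The remaining powers can be moved to the two ends. Thus $TQ'(v)T^{-1}=p^{-2iv}\,T_1Q^B(v)T_2$, where $T_1$ and $T_2$ are unitary and independent of $v$. Now apply Theorem~\ref{th:A}.
\end{proof}

\subsection{Fishnets with real exponents}

Fishnet Feynman integrals correspond to $\alpha=i\delta/2$ in~\eqref{graph}, with $0<\delta<d/2$. The symmetric form of the graph-building operator is
\[
\mathbf B_\delta=\prod_{k=1}^N|p_k|^{-\delta}\,\prod_{k=1}^N|x_k-x_{k-1}|^{-2\delta}\,\prod_{k=1}^N|p_k|^{-\delta}=C_1'\cdots C_N'\,C_N\cdots C_1,
\]
where $C_k=V_{2k-1}^{-\delta/2}V_{2k}^{-\delta/2}$ and $C_k'=V_{2k}^{-\delta/2}V_{2k-1}^{-\delta/2}$. By~\eqref{mellin} and Stirling's formula, these factors are bounded multipliers for $0\le\operatorname{Re}\delta<d/2$. Hence $\mathbf B_\delta$ is bounded and strongly continuous in this strip, and holomorphic in its interior. For real $\delta$ it is positive.

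For real $\alpha_1,\dots,\alpha_N$ let $b=(\alpha_1,-\alpha_1,\dots,\alpha_N,-\alpha_N)$, and define the symmetrized Baxter operators
\[
\QQ^{\alpha_1,\dots,\alpha_N}(v,w)=\Pi\,\QQ_b(v,w)\,\Pi^{-1},\qquad \Pi=\prod_{k=1}^NV_{2k}^{i\alpha_k}.
\]
By~\eqref{graph}, we have $\QQ^{\alpha,\dots,\alpha}(\alpha,-\alpha)=\mathbf B_{-2i\alpha}$.

\begin{theorem}\label{th:real}
Let $d\ge3$ and $N\ge1$. There is a family of bounded invertible operators $\Omega_\alpha\colon\HS\to\HH_N$, holomorphic in the strip $|\operatorname{Im}\alpha|<d/4$, with the following properties.
\begin{enumerate}
\item The operator $\Omega_\alpha$ is unitary if $\alpha$ is real or purely imaginary.
\item For real $\alpha,v,w$ one has $\Omega_\alpha^{-1}\QQ^{\alpha,\dots,\alpha}(v,w)\,\Omega_\alpha=q(v,w)$.
\item For $0<\delta<d/2$,
\begin{equation}\label{fishnet}
\Omega_{i\delta/2}^{-1}\,\mathbf B_\delta\,\Omega_{i\delta/2}=\prod_{k=1}^N4^{-\delta}
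\left|\frac{\Gamma\big(\frac d4-\frac\delta2+\frac{l_k}2+iu_k\big)}{\Gamma\big(\frac d4+\frac\delta2+\frac{l_k}2+iu_k\big)}\right|^2.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $\QQ^{\alpha_1,\dots,\alpha_N}$ does not depend on $\alpha_N$. Indeed, we may put $b_n=0$. By~\eqref{swap}, conjugation by $V_n^{i\alpha_N}$ then replaces $b_{n-1}=\alpha_N$ by zero.

Four applications of~\eqref{swap} show that conjugation by
\[
R_k(\alpha)=V_{2k+2}^{i\alpha}\,V_{2k+1}^{i\alpha}\,V_{2k}^{i\alpha}\,V_{2k+2}^{-i\alpha}\,V_{2k+1}^{-i\alpha}\,V_{2k}^{-i\alpha}
\]
changes $(\alpha_k,\alpha_{k+1})=(\alpha,0)$ into $(0,\alpha)$. Starting from $(\alpha,\dots,\alpha)$, we repeatedly replace the last parameter by zero and move this zero to the left. We obtain
\[
\QQ^{\alpha,\dots,\alpha}(v,w)=\mathcal R(\alpha)^{-1}\,\QQ^{0,\dots,0}(v,w)\,\mathcal R(\alpha),
\]
where $\mathcal R(\alpha)$ is a product of $N(N-1)/2$ operators $R_k(\alpha)$.

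To continue $R_k(\alpha)$, fix $p=p_k+p_{k+1}$ and put $y=p_k$. Then $V_{2k}=y^2$, $V_{2k+1}=-\Delta_y$ and $V_{2k+2}=(y-p)^2$. By~\eqref{inv} and~\eqref{mellin},
\[
T^{-1}R_k(\alpha)T=(-\Delta_y)^{i\alpha}\,y^{2i\alpha}\,(-\Delta_y)^{-i\alpha}\,y^{-2i\alpha}
=\frac{\gamma_l(\nu+\alpha)\,\gamma_l(\nu-\alpha)}{\gamma_l(\nu)^2}.
\]
This multiplier has no zeros or poles for $|\operatorname{Im}\alpha|<d/4$. It tends to one as $l+|\nu|\to\infty$, locally uniformly in $\alpha$. It has modulus one for both real and imaginary $\alpha$. Hence $\mathcal R(\alpha)^{\pm1}$ extend to bounded holomorphic families in the strip, which are unitary on the two axes.

Put $\Omega_\alpha=\mathcal R(\alpha)^{-1}\Omega$, where $\Omega$ is the transform of Theorem~\ref{th:A} for $b=0$. The first two assertions follow. In particular,
\[
\mathbf B_\delta\,\Omega_{i\delta/2}=\Omega_{i\delta/2}\,q(i\delta/2,-i\delta/2)
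\]
for imaginary $\delta$. Both sides are holomorphic for $0<\operatorname{Re}\delta<d/2$ and strongly continuous up to the imaginary axis. Therefore they agree in the whole strip, which gives~\eqref{fishnet}.
\end{proof}

\section{Summary}\label{s:summary}

We have proved that the SoV representation of the $\mathrm{SO}(1,d+1)$ spin chain is complete in every dimension $d\ge3$ and for any length. The result covers the $A$- and $B$-systems with arbitrary scalar principal series parameters, and the fishnet with real exponents $0<\delta<d/2$.

The proof rests on the group $\mathrm{GL}(2N,\R)$, which depends on the length of the chain and not on the dimension. The separated variables are the parameters of its fundamental series, and the Sklyanin measure is its Plancherel density. The dimension enters through the oscillator representation of the subgroup $\mathrm{Sp}(2N,\R)$, and its parity decides whether the double cover is needed.

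The resolution of the identity required by the method of~\cite{DMV} is thus available for a new infinite family of symmetry groups. We have not calculated the tensor valued overlaps, which are needed to write the resulting Gustafson integrals explicitly. We have also not treated chains with a reflecting boundary.

\appendix
\section{Integrals of matrix elements}\label{s:app}

We list the facts from harmonic analysis used in the text. General references are~\cite{HC,Wal} for reductive groups and~\cite{HT} for the rank one statements. The group $G$ is the product of $\R_+$ and a connected semisimple group with finite centre.

\medskip\noindent$\bullet$ \emph{Spherical functions.} Let $\Xi$ and $\widehat\Xi$ be the Harish-Chandra functions of $G$ and $\widehat G$. At a matrix with singular values $e^{y_i}$, each of them lies between $\exp\big(-\frac12\sum_{i<j}|y_i-y_j|\big)$ and the same expression multiplied by a polynomial in $|y|$. An element of $G$ has one additional singular value in $\widehat W$, equal to one. Hence
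\begin{equation}\label{xixi}
\widehat\Xi(g)\le C\,\Xi(g)\,e^{-\frac14\sum|y_i|}\quad(g\in G),\qquad\int_G\widehat\Xi(g)\,\Xi(g)\,dg<\infty.
\end{equation}

\medskip\noindent$\bullet$ \emph{Convergence on $H$.} Let $h\in H$ have singular values $e^{\pm y_k}$, where $y_1\ge\dots\ge y_N\ge0$. The density of the Haar measure in the Cartan decomposition is at most $\exp\sum(2N+2-2k)y_k$. Up to a polynomial factor, $\Xi(h)$ is at most $\exp\big(-\sum(2N+1-2k)y_k\big)$. The diagonal subgroup acts in $\omega$ by dilations, and the orbits of the maximal compact subgroup in $\mathcal S$ are bounded. Hence $|(\omega(h)\psi,\psi')|\le C\exp\big(-\frac d2\sum y_k\big)$. Since $d>2$,
\begin{equation}\label{conv}
\int_H\Xi(h)\,|(\omega(h)\psi,\psi')|\,dh<\infty,\qquad\psi,\psi'\in\mathcal S.
\end{equation}

\medskip\noindent$\bullet$ \emph{Majorization.} Let $\pi$ be unitarily induced from a tempered representation of the Levi factor of a parabolic subgroup $P'\subset G$. Let $F,F'\in\pi$ be finite under the maximal compact subgroup, and let $f,f'\in I_b$ be bounded. Then
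\begin{equation}\label{major}
\int_{G/P'}\big|\big(F(g^{-1}y),F'(y)\big)\big|\le C\,\Xi(g),\qquad
\int_{\widehat G/\mathbb Z_2B}\big|f(g^{-1}y)f'(y)\big|\le C\,\widehat\Xi(g).
\end{equation}
The second constant depends only on the bounds for $f$ and $f'$.

\medskip\noindent$\bullet$ \emph{Unfolding.} Let $R'$ be a closed subgroup of a unimodular Lie group $R$. Let $F,F'$ be sections of a unitarily induced representation $\Ind_{R'}^R\sigma$, and let $\psi,\psi'$ be vectors in a unitary representation of $R$. Write the matrix element of the induced representation as an integral over $y'\in R/R'$, and substitute $r^{-1}y'=yr'$ with $r'\in R'$. This gives
\begin{equation}\label{unfold}
[F\otimes\psi,F'\otimes\psi']_R=\int_{R/R'}\int_{R/R'}\big[F(y)\otimes y^{-1}\psi,\ F'(y')\otimes y'^{-1}\psi'\big]_{R'},
\end{equation}
provided that the original double integral over $R\times R/R'$ converges absolutely. If there are finitely many open orbits, their contributions are added.

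Suppose that the inner form is continuous and nonnegative, with rank at most $k$. Restricting $y$ and $y'$ to the same compact set gives a nonnegative form of rank at most $k$. Passing to the limit, we see that the left-hand side has these properties too.

\medskip\noindent$\bullet$ \emph{Plancherel formula.} For $\Phi$ in the Harish-Chandra Schwartz space of $G$,
\begin{equation}\label{planch}
\Phi(g)=\int\sum_{F,F'}\Big(\int_G\Phi(g')\,(\pi(g')F,F')\,dg'\Big)\overline{(\pi(g)F,F')}\;d\pi.
\end{equation}
Here $F$ and $F'$ run over an orthonormal basis of $\pi$ adapted to the maximal compact subgroup. The representations $\pi$ are unitarily induced from discrete series representations of Levi subgroups with blocks of size one or two, twisted by unitary characters. The order of the blocks is immaterial. If all blocks have size two, the discrete series is induced from the identity component of the Levi subgroup.

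The measure $d\pi$ has a density of polynomial growth with respect to Lebesgue measure on the characters. The inner integrals decrease rapidly in the parameters of $\pi$ and in the types of $F,F'$. Also $|(\pi(g)F,F')|$ is at most $\Xi(g)$ times the product of the dimensions of these types~\cite{CHH}. Hence the expansion~\eqref{planch}, taken with absolute values, is bounded by $C\,\Xi(g)$.

\medskip\noindent$\bullet$ \emph{Discrete series in rank one.} The discrete series of $\mathrm{Mp}(2,\R)$ consists of the lowest weight representations $D_\kappa$, $\kappa=\frac32,2,\frac52,\dots$, and their conjugates $\bar D_\kappa$. They have infinitesimal character $\pm\frac12(\kappa-1)$ and formal degree proportional to $\kappa-1$. As a representation of $\mathrm{Mp}(2,\R)\times\mathrm O(d)$,
\begin{equation}\label{howe}
L_2(\R^d)=\bigoplus_{l\ge0}D_{l+d/2}\otimes\Y_l.
\end{equation}
The restriction of $D_\kappa$ to the positive diagonal subgroup is the regular representation of that subgroup. Thus the Fourier transform of the matrix elements along this subgroup is, for almost every frequency, a nonnegative form of rank at most one. For smooth vectors the Fourier transform is continuous, so this holds for every frequency.

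\medskip\noindent$\bullet$ \emph{Intertwiners in rank one.} Consider a principal series representation of $\mathrm{Mp}(2,\R)$ on functions with $f(y\operatorname{diag}(t,t^{-1}))=t^{-1+ia}f(y)$, where $a\in\R\setminus\{0\}$. It is unitarily equivalent to the representation with parameter $-a$ and the same central character. Restrict the functions to a one-parameter unipotent subgroup which is not upper triangular. Then the intertwiner is a Fourier multiplier $c_{\operatorname{sgn}\rho}\,|\rho|^{ia}$ with $|c_\pm|=1$.

\end{document}
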